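\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Clifford algebras and orbifold leaf spaces]{Clifford algebras and foliations of spheres with an orbifold leaf space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
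Consider a closed singular Riemannian foliation of the unit sphere $\sphere^N$ whose leaf space is a Riemannian orbifold of dimension at least three. We prove that the foliation is regular, or its leaf space has constant curvature $1$ or $4$. For $N\geq512$ we classify these foliations: each is regular, polar, or the composition of a Clifford foliation with a polar one.
\end{abstract}

\maketitle

A singular Riemannian foliation with closed leaves divides the unit sphere $\sphere^N$ into equidistant submanifolds, and these form a metric space, the \emph{leaf space}. In this paper the word \emph{foliation} always has this meaning. We ask which foliations have a Riemannian orbifold as their leaf space.

Two such families are classical. The \emph{regular} foliations, whose leaves all have the same dimension, come from almost free actions of $\sphere^1$ or $\sphere^3$, or from the Hopf map $\sphere^{15}\to\sphere^8$ (see \cite{LW}). The \emph{polar} foliations are the parallel families of isoparametric submanifolds. In codimension at least two they are characterized by having a leaf space of constant curvature $1$.

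A third family was found by Radeschi \cite{Rad}, who extended the construction of Ferus, Karcher and M\"unzner \cite{FKM}. A Clifford system $C=(P_1,\dots,P_d)$ on $\RR^{2m}$ defines a quadratic map
\[
\pi_C(x)=\big(\scal{P_1x,x},\dots,\scal{P_dx,x}\big).
\]
For $m>d$ its fibers in $\sphere^{2m-1}$ form the \emph{Clifford foliation} $\fol_C$, whose leaf space is a hemisphere of curvature $4$. If a foliation $\fol_0$ of $\sphere^{d-1}$ is extended radially to $\RR^d$, the preimages of its leaves form the \emph{composed foliation} $\fol_0\circ\fol_C$. When $\fol_0$ is polar, the leaf space of $\fol_0\circ\fol_C$ is an orbifold of curvature $4$.

Radeschi also proved a converse: a foliation whose leaf space is a hemisphere of curvature $4$ is a Clifford foliation. This statement prescribes both the metric and the shape of the leaf space. Our first result removes the hypothesis on the metric. Recall that an orbifold is \emph{good} if it is covered by a manifold.

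\begin{theorem}\label{T:curvature}
Let $(\sphere^N,\fol)$ be a foliation which is not regular, and whose leaf space $X$ is a Riemannian orbifold of dimension $n\geq2$. If $n=2$, assume that $X$ is good. Then $X$ has constant curvature $1$ or $4$.
\end{theorem}

\begin{corollary}\label{C:manifold}
Suppose that the leaf space of $(\sphere^N,\fol)$ is a smooth Riemannian manifold of dimension $n\geq2$ with nonempty boundary. Then $\fol$ is a Clifford foliation, or it is given by the orbits of $\mathrm{SO}(k)$ acting on the first summand of $\RR^k\oplus\RR^n$.
\end{corollary}

On spheres of large dimension the hypothesis on the shape can be removed too.

\begin{theorem}\label{T:classification}
Let $(\sphere^N,\fol)$ be as in Theorem \ref{T:curvature}, with $N\geq512$. Then $\fol$ is polar, or $\fol=\fol_0\circ\fol_C$ for a Clifford system $C$ and a polar foliation $\fol_0$.
\end{theorem}

Thus, for $N\geq512$ and codimension at least three, the three families above are the only foliations with an orbifold leaf space.

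The closest earlier work concerns group actions. Gorodski and Lytchak \cite{GL} classified the isometric actions on spheres with an orbifold quotient, and Theorem \ref{T:curvature} for homogeneous foliations can be read off from their list. They point out that their reduction to fixed point sets has no analogue for foliations, and that they know no geometric reason which excludes curvature $9$. Section \ref{s:four} provides one. Mendes and Radeschi \cite{MR2} characterized Clifford foliations in a different way, by the degrees of their basic polynomials.

Neither of our two side conditions can be dropped. There are homogeneous foliations whose leaf space is a bad $2$-orbifold \cite{GL}. Moreover, Gorodski and Radeschi \cite{GR} found two homogeneous foliations of $\sphere^{31}$ which have quotients of curvature $4$ and are not composed. This refuted the expectation that all such foliations are composed, and Theorem \ref{T:classification} shows that the expectation is correct in large dimensions. We do not claim that the bound $512$ is optimal, and we leave the classification below it open.

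The paper is organized as follows. Section \ref{s:prelim} collects known results. In Section \ref{s:constant} we show that the universal cover of $X$ has an entire Grauert tube, so that it is round by a theorem of Burns and Leung. In Section \ref{s:four} we determine the curvature from the topology of the leaves, and prove Theorem \ref{T:curvature} and Corollary \ref{C:manifold}. Section \ref{s:clifford} recovers the Clifford system, under a condition on the reflection group of $X$. Section \ref{s:slices} verifies that condition by $K$-theory and completes the proof of Theorem \ref{T:classification}.

\section{Preliminaries}\label{s:prelim}

\subsection{Foliations with an orbifold quotient}\label{ss:orb}
Let $\pi:\sphere^N\to X$ be the projection to the leaf space, $L_x$ the leaf through $x$, and $\nu_x$ its normal space. Vectors and geodesics normal to the leaves are \emph{horizontal}. A horizontal field along a regular leaf is \emph{basic} if its projection to $X$ is constant. The space $\nu_x$ carries the \emph{slice foliation}, or \emph{slice}, which is preserved by multiplication with any nonzero scalar. We use the following facts.

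\begin{enumerate}
\item The leaves are the fibers of a polynomial map \cite{LR}.
\item The structure group of the normal bundle of a leaf reduces to the group of foliated isometries of the slice. The closest point projection from a nearby leaf is a fiber bundle \cite{MR1}.
\item $X$ is an orbifold if and only if all slices are polar, and if and only if the curvature of its regular part is bounded. Horizontal geodesics then project to orbifold geodesics \cite{LT}.
\item If $X$ is an orbifold, $\partial X$ is the set of singular leaves. If $X$ is good, all its orbifold singularities lie in $\partial X$, and $\pi$ is a fiber bundle over $X\setminus\partial X$ \cite{Lyt}.
\item A compact positively curved orbifold of dimension at least $3$ with nonempty boundary is good, and its universal cover is diffeomorphic to a sphere \cite[Theorem 1.5]{GL}.
\end{enumerate}

From now on $\fol$ is as in Theorem \ref{T:curvature}. The curvature of $X$ is at least $1$, so $X=Y/W$, where $Y$ is diffeomorphic to $\sphere^n$ and $W$ is a finite group of isometries.

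\subsection{Jacobi fields}\label{ss:jacobi}
Let $\gamma$ be a horizontal geodesic which meets regular leaves, and $\bar\gamma$ a corresponding geodesic of $Y$. The normal Jacobi fields along $\gamma$ carry the symplectic form $\omega(J_1,J_2)=\scal{J_1',J_2}-\scal{J_1,J_2'}$. The variations of $\gamma$ through horizontal geodesics with the same projection define an isotropic subspace $\cV$ of dimension $N-n$, whose values at $t$ form $T_{\gamma(t)}L_{\gamma(t)}$. Projection identifies $\cV^\perp/\cV$ symplectically with the space of normal Jacobi fields along $\bar\gamma$.

The multiplicity of $t$ as a focal time of $L_{\gamma(0)}$ is the multiplicity of $t$ as a conjugate time of $\bar\gamma$, plus
\[
\dim\{J\in\cV: J(t)=0\}=N-n-\dim L_{\gamma(t)}.
\]
See \cite{LT, Wie}. For $0<t<\pi$ the focal multiplicity is also the multiplicity of $\cot t$ as an eigenvalue of the shape operator $S_{\gamma'(0)}$.

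\subsection{Polar foliations and Clifford systems}\label{ss:polar}
The quotient of a polar foliation of a Euclidean space is a chamber of a finite reflection group, its Weyl group. The dimension of the chamber is the \emph{rank}. Each reflection hyperplane has a multiplicity, and the dimension of a leaf drops by the sum of the multiplicities of the hyperplanes through it.

An irreducible polar foliation of rank at least $3$ is given by the isotropy representation of a symmetric space \cite{Tho}. In rank $2$ the Weyl group of an irreducible one has type $A_2$, $B_2$ or $G_2$ \cite{Mun}. The multiplicities are equal and at most $8$ for $A_2$, and at most $2$ for $G_2$ \cite{Abr}. For $B_2$, if the Euclidean space has dimension greater than $32$, the leaves are the level sets of $|x|$ and $|\pi_C|$ for a Clifford system $C$ \cite{Sto, CCJ, Imm}. We call this an \emph{FKM foliation}.

Here a Clifford system of \emph{rank} $d$ on $\RR^{2m}$ consists of symmetric matrices $P_1,\dots,P_d$ with $P_iP_j+P_jP_i=2\delta_{ij}$. We write $P_u=\sum u_iP_i$. One has $d\leq\rho(m)+1$, where $\rho(m)\leq2\log_2m+2$ is the Hurwitz--Radon number. The two singular leaves of the FKM foliation in the unit sphere are as follows \cite{FKM}.
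\begin{itemize}
\item $M_+=\pi_C^{-1}(0)$ has normal space $\{P_ux: u\in\RR^d\}$ at $x$.
\item $M_-$ is the union of the unit spheres in the eigenspaces $E_+(P_u)$, $|u|=1$. If $P_ux=x$, then
\begin{equation}\label{E:Mminus}
E_-(P_u)=\nu_xM_-\oplus\{P_vx: v\perp u\}.
\end{equation}
\end{itemize}

The next lemma is known; compare \cite{Sol, CCJ}.

\begin{lem}\label{L:prime}
If $2\leq d\leq m/2$, the components of $\pi_C$ form a regular sequence in $\CC[x]$ and generate a prime ideal $I$. The real zeros of $I$ are Zariski dense in the complex ones.
\end{lem}

\begin{proof}
The differential of $\pi_C$ drops rank at $x\neq0$ exactly when $P_ux=0$ for some $u\neq0$. Then $\sum u_i^2=0$ and $\dim\ker P_u=m$. So the critical set has dimension at most $m+d-2\leq2m-d-2$. Hence $I$ defines a complete intersection, which is normal by Serre's criterion. It is a cone, hence connected and therefore irreducible. The cone over $M_+$ has real dimension $2m-d$.
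\end{proof}

\section{The leaf space has constant curvature}\label{s:constant}

A complex structure on an open subset of $TY$ is \emph{adapted} if the map $\sigma+i\tau\mapsto\tau\gamma'(\sigma)$ is holomorphic for every geodesic $\gamma$ \cite{LS}. If one exists on all of $TY$, then $Y$ has an \emph{entire Grauert tube}. Aguilar \cite{Agu} produced such tubes on quotients by group actions, using symplectic reduction. We carry out the reduction along one geodesic at a time, where no group is needed.

\begin{lem}
The metric of $Y$ is real analytic.
\end{lem}

\begin{proof}
Let $p\in Y$ lie over $\pi(x)$. We can identify $T_pY$ with a section of the polar slice at $x$, so that $\exp_pv$ lies over $\pi(\exp_xv)$. In the chart $v\mapsto\exp_p\big(\frac{\arctan|v|}{|v|}v\big)$, the point $v$ lies over the leaf through $\phi(v)=(x+v)/|x+v|$. Where $\phi(v)$ is regular, the metric is the squared norm of the horizontal part of $d\phi$. By fact (1) and continuity, its coefficients are semialgebraic. Smooth semialgebraic functions are analytic \cite[Proposition 8.1.8]{BCR}. Changes of charts are isometries between analytic metrics, so they are analytic too.
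\end{proof}

\begin{prop}\label{P:entire}
$Y$ has an entire Grauert tube.
\end{prop}

\begin{proof}
For a unit vector $v\in TY$ and $z\in\RR$, let $\bar\Lambda_z(v)$ be the complexified space of normal Jacobi fields along $\gamma_v$ which vanish at time $z$. It extends to complex $z$ with $|z|<2\epsilon$, holomorphically in $z$ and analytically in $(v,z)$. Call a complex Lagrangian subspace \emph{positive} if $-i\omega(J,\bar J)>0$ on its nonzero vectors. For small $\tau>0$ the space $\bar\Lambda_{i\tau}(v)$ is positive. Together with the tangential field $(t-i\tau)\gamma_v'$, it spans the $(0,1)$-space of the adapted structure at $\tau v$ \cite{HK}. We take $\epsilon$ so small that this holds for $\tau\leq\epsilon$.

It suffices to extend $\bar\Lambda_z(v)$ to $\operatorname{Im}z>0$ as an analytic family of positive Lagrangians. Indeed, a positive Lagrangian is transverse to its conjugate, so the same description then defines an analytic almost complex structure on $TY$. It is integrable and adapted because it is so near the zero section.

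Suppose first that $v$ lies over a regular leaf, and let $\gamma$ be a horizontal lift of $\gamma_v$. Along $\gamma$ consider the Lagrangians
\[
\Lambda_z=\{J(t)=\sin(t-z)\,a:\ a\in\CC^{N+1},\ a\perp\gamma(0),\gamma'(0)\},\qquad z\in\CC.
\]
On $\Lambda_z$ we have $-i\omega(J,\bar J)=\sinh(2\operatorname{Im}z)|a|^2$, while this form vanishes on $\cV_\CC$. Thus $\Lambda_z\cap\cV_\CC=0$ for $\operatorname{Im}z>0$. The same holds near $z=0$, since $\gamma(0)$ is regular. Therefore the image of $\Lambda_z\cap\cV_\CC^\perp$ in $\cV_\CC^\perp/\cV_\CC$ is a holomorphic family of Lagrangians, positive for $\operatorname{Im}z>0$. It equals $\bar\Lambda_z(v)$ for small real $z$, so it is the desired extension for this $v$.

In a local analytic symplectic frame, positive Lagrangians correspond to complex symmetric matrices of norm less than $1$. The vectors treated so far are dense. By Montel's theorem and the maximum principle, the extension exists for every $v$.

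It remains to check analyticity in $(v,z)$. Expand the matrix as $\sum c_k(v)\zeta^k$, where $\zeta=(z-i\epsilon)/(z+i\epsilon)$. Then $|c_k|\leq1$ for real $v$, and $|c_k|\leq A^{k+1}$ on a fixed complex neighborhood of a given $v$, for some constant $A$. By the two-constants theorem, for each $\delta>0$ we have $|c_k|\leq A^{\delta(k+1)}$ on a smaller complex neighborhood. So the sum is analytic for $|\zeta|<1$.
\end{proof}

\begin{prop}\label{P:round}
$Y$ is a round sphere.
\end{prop}

\begin{proof}
Horizontal geodesics are closed and $W$ is finite, so all geodesics of $Y$ are closed. On a sphere this implies that they have the same least period. This is \cite{GG} for $n=2$, \cite{RW} for $n\geq4$, and the recent theorem of Dittmer \cite{Dit} for $n=3$. Burns and Leung \cite[Theorem 3.1]{BL} prove that an analytic Zoll metric on $\sphere^n$ with an entire Grauert tube is round.

Their definition of a Zoll metric also asks that the geodesics be simple. For $n=2$ this is part of \cite{GG}. For $n\geq3$ it follows from the first steps of their proof, which need only that the geodesic flow is a free circle action. These steps compactify $TY$ to a projective manifold $Q$ by adding the space of oriented geodesics as an ample divisor $D$. The class of $D$ generates $H^2(Q;\ZZ)$, because $H^2(Y;\ZZ)=0$. Each geodesic extends to an immersed $\CC\PP^1$ which meets $D$ transversally twice. The degree of its normal bundle is the number of conjugate points in a period, including the endpoint.

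The prime closed geodesics form the lowest nontrivial critical manifold of the energy on the free loop space. Their index is therefore $n-1$, the first degree in which the loop space has mod $2$ homology relative to the constant loops. So the normal bundle has degree $2n-2$, and $c_1(Q)=nD$. By \cite{KO}, $Q$ is a quadric with hyperplane section $D$. An immersed rational curve of degree $2$ is embedded, so the geodesics are simple.
\end{proof}

\section{The value of the curvature}\label{s:four}

Let $c^2$ be the curvature of $Y$. We identify $Y$, up to scale, with the unit sphere in $\RR^{n+1}$. The group $W$ contains reflections because $\partial X\neq\emptyset$. The stabilizer of a chamber of these reflections fixes an interior point of the chamber, so it is trivial by fact (4). Hence $W$ is a reflection group and $X$ is a chamber. We write the projection as
\[
y:\sphere^N\to X\subset\RR^{n+1}.
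\]
Let $\alpha$ run over the positive roots of $W$, viewed as linear forms. The slice at $x$ has Weyl group $W_{y(x)}$. The slices assign multiplicities which are locally constant along each wall. Since $n\geq2$ the walls are connected, so we obtain $W$-invariant numbers $m_\alpha\geq1$. Put
\[
m=n+\sum_\alpha m_\alpha.
\]
By Section \ref{ss:jacobi}, the focal multiplicity at time $t$ is
\begin{equation}\label{E:focal}
\sum_{\alpha(\bar\gamma(t))=0}m_\alpha+\begin{cases}n-1&\text{if } ct\in\pi\ZZ,\\0&\text{otherwise.}\end{cases}
\end{equation}
All geodesics starting at $y(x)$ reach the finite set $Wy(-x)$ at time $\pi$, so $c$ is an integer. Each interval $(k\pi/c,(k+1)\pi/c]$ contributes $m-1$ focal points. Counting the principal curvatures of a regular leaf gives
\begin{equation}\label{E:dim}
N-1=c(m-1).
\end{equation}

We show that $c$ is a power of $2$ which is not divisible by $4$. The two steps are in the spirit of the work of M\"unzner \cite{Mun} and Abresch \cite{Abr} on isoparametric hypersurfaces.

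\subsection{The cohomology of the leaves}
Coefficients are in $\ZZ_2$. The interior $X^\circ$ is contractible, so all regular leaves have the same cohomology $H^*(L)$. Since $Y$ is round, all leaves are taut by Wiesendorf's theorem \cite[Theorem D]{Wie}. This means that the distance from a generic point $o$ is a perfect Morse function on each leaf.

\begin{lem}\label{L:betti}
The cohomology of any leaf $L_x$ lies in the degrees $k(m-1)+i$, where $0\leq k<c$ and $0\leq i\leq m-n$. It is one-dimensional for $i=0$, and also for $i=m-n$ if $L_x$ is regular. The projection $p:L\to L_x$ from a nearby regular leaf is injective on cohomology.
\end{lem}

\begin{proof}
The critical points of $f=d(o,\cdot)$ on $L_x$ correspond to the geodesics of length less than $\pi$ from points $y'\in Wy(x)$ to $y(o)$. For each $y'$ and $k$ there is exactly one with length in $(k\pi/c,(k+1)\pi/c)$. By \eqref{E:focal} its index is $k(m-1)+i$, where $i$ is the total multiplicity of the walls which strictly separate $(-1)^ky'$ from $y(o)$. This proves the first two claims.

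Denote sublevel sets of $f$ by superscripts, and let $\epsilon=d(L,L_x)$. If $r$ is a regular value of $f|_{L_x}$ and $\epsilon$ is small, the composite inclusion
\[
p^{-1}(L_x^{r-\epsilon})\subset L^r\subset p^{-1}(L_x^{r+\epsilon})
\]
is a homotopy equivalence. Since $L$ is taut, it follows that $H_*(p^{-1}L_x^r)$ injects into $H_*(L)$. Now let $r<r'$ be regular values enclosing one critical level. By this injectivity, the first of the maps
\[
H_*(p^{-1}L_x^{r'})\to H_*(p^{-1}L_x^{r'},p^{-1}L_x^r)\to H_*(L_x^{r'},L_x^r)
\]
is onto. The second is onto because $p$ is trivial over the attached cells. By induction over the critical levels, $p_*$ is onto.
\end{proof}

Let $z_k$ generate $H^{k(m-1)}(L)$ and let $u$ generate $H^{m-n}(L)$.

\begin{lem}\label{L:product}
$z_ku\neq0$ for $0\leq k<c$.
\end{lem}

\begin{proof}
Let $p_i:L\to L_i$ be the sphere bundle over a leaf in the interior of the $i$-th face of $X$. Put $\partial_i=p_i^*p_{i!}$, where $p_{i!}$ is integration over the fiber. By Lemma \ref{L:betti}, $z_k$ lies in the image of $p_i^*$. So $\partial_i$ commutes with multiplication by $z_k$.

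The geodesic from $o$ to the critical point of index $m-n$ on $L$ is shorter than $\pi/c$. Its only focal points are its crossings with faces $i_1,\dots,i_r$, which for generic $o$ occur one at a time. Let $\Gamma$ be the space of horizontal geodesics from $o$ which have the same projection to $X$ and may be broken at these crossings. Let $e:\Gamma\to L$ be the endpoint map. This is the Bott--Samelson cycle of the critical point \cite{BS}, and by tautness $e_*[\Gamma]\neq0$.

The space $\Gamma$ is a tower of sphere bundles, pulled back successively from $p_{i_1},\dots,p_{i_r}$. Integrating over their fibers gives $\partial_{i_1}\cdots\partial_{i_r}u=\scal{u,e_*[\Gamma]}=1$. Hence $\partial_{i_1}\cdots\partial_{i_r}(z_ku)=z_k\neq0$.
\end{proof}

\begin{prop}\label{P:power}
$c$ is a power of $2$.
\end{prop}

\begin{proof}
Consider the Leray spectral sequence $E_2^{p,q}=H^p(X;\cH^q)$ of $\pi$. The stalks of $\cH^q$ are the groups $H^q(L_x)$. Let $q=k(m-1)$ with $0<k<c$. By Lemma \ref{L:betti}, $\cH^q$ is the constant sheaf generated by $z_k$, and $\cH^j=0$ for $q-n+1<j<q$. Since $H^q(\sphere^N)=0$ and $\dim X=n$, the class $z_k\in E_2^{0,q}$ survives to $E_n$ and $d_nz_k\neq0$.

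Let $Z$ be the ring spanned by $z_0,\dots,z_{c-1}$. As $\dim\partial X=n-1$, there is a $Z$-linear surjection
\[
H^*(L)=H^n_c(X^\circ;\cH^*)\to E_n^{n,*}.
\]
Let $\eta$ be the image of $u$. Lemmas \ref{L:betti} and \ref{L:product} give $d_nz_k=z_{k-1}\eta\neq0$. Also $z_{c-1}\eta\neq0$, because $E_n^{n,N-n}$ is the only term that can contribute to $H^N(\sphere^N)$.

Since $d_n$ is a derivation, the formulas $\Theta z_k=z_{k-1}$ and $\Theta1=0$ therefore define a derivation of $Z$. For $0<i<c$ the product $z_iz_{c-i}$ vanishes, because its degree $N-1$ exceeds $\dim L=N-n$. The Leibniz rule gives
\[
0=\Theta^c(z_iz_{c-i})=\binom ci\pmod 2.
\]
This holds for all such $i$ only if $c$ is a power of $2$.
\end{proof}

\subsection{The antipodal map}

\begin{prop}\label{P:notfour}
$c$ is not divisible by $4$.
\end{prop}

\begin{proof}
Suppose that it is. Then $-1$ preserves every leaf. Let $L$ be a regular leaf over $y_0$, let $L'=L/\pm1\subset\RR\PP^N$, and let $\theta\in H^1(L')$ be the restriction of the generator. Basic fields trivialize the normal bundle of $L'$, so $w(TL')=(1+\theta)^{N+1}$. By \eqref{E:dim} we have $N+1\equiv2\pmod4$, hence $w_2(TL')=\theta^2$. We show that $w_2(TL')=0$ and $\theta^2\neq0$.

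For a horizontal unit vector $v$ at a regular point, let $\tau(v)\subset\cV$ be the span of the fields which vanish at some time in $(0,\pi/c)$. Evaluation at $0$ identifies it with the sum of the eigenspaces of $S_v$ with eigenvalue greater than $\cot(\pi/c)$. By \eqref{E:focal} these spaces form a vector bundle of rank $m-n$.

Fix a basic unit field $v$ along $L'$ and put $v_k=\gamma_v'(k\pi/c)$. This is again a basic field along a regular leaf. The eigenspaces of $S_v$ with focal times in $(k\pi/c,(k+1)\pi/c)$ add up to $\tau(v_k)$. Reversing the geodesic gives $\tau(v_k)=\tau(-v_{k+1})$. Since $n\geq2$, the fields $\pm v_{k+1}$ are homotopic through basic unit fields. So all the bundles $\tau(v_k)$ over $L'$ are isomorphic.

The eigenspace with focal time $t=k\pi/c$ corresponds to the normal Jacobi fields with $J(t)=0$ and $J'(t)$ horizontal. This bundle is trivialized by the basic fields perpendicular to $v_k$. Hence $w(TL')=w(\tau(v))^c$, a fourth power, and $w_2(TL')=0$.

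Next choose a great circle $\bar v(s)$ of unit vectors at $y_0$. Let $h_s$ be the diffeomorphism from $L$ to the leaf over $-y_0$ obtained by following the horizontal geodesics in direction $\bar v(s)$ for time $\pi/c$. Fix $x\in L$ and lift $\bar v(s)$ to $v(s)\in\nu_x$. Then
\[
v(s)=\gamma_{v(s)}(\pi/2)=(h_{s+\pi}^{-1}h_s)^{c/4}(x).
\]
The left side shows that this is an odd loop in $L$. Replacing $s+\pi$ by $s+a$ on the right, with $a$ running from $\pi$ to $0$, contracts the loop in $L$. So it extends to an odd map $\sphere^2\to L$. The induced map $\RR\PP^2\to L'$ shows that $\theta^2\neq0$.
\end{proof}

Propositions \ref{P:round}, \ref{P:power} and \ref{P:notfour} prove Theorem \ref{T:curvature}.

\begin{proof}[Proof of Corollary \ref{C:manifold}]
The curvature of $X$ is bounded, so $X$ is an orbifold. It is good because its double is a manifold. By Theorem \ref{T:curvature} it is a chamber in a sphere of curvature $1$ or $4$. It has no corners, so it is a hemisphere. In curvature $4$ the foliation is a Clifford foliation by \cite{Rad}. In curvature $1$ it is polar with a single wall, which is the other alternative.
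\end{proof}

\section{Recovering the Clifford system}\label{s:clifford}

For the rest of the paper we assume $c=2$ and $N\geq512$. By \eqref{E:dim}, $N=2m-1$ and $m\geq257$. In this range
\begin{equation}\label{E:rho}
\rho(m)+1\leq m/10,\qquad m-\rho(m)\geq256.
\end{equation}
For $m<512$ the second inequality follows from $\rho(m)=\rho(m-256)\leq m-256$. We extend $y$ to $\RR^{2m}$ as a homogeneous map of degree $2$.

\begin{lem}\label{L:poly}
Let $f$ be a $W$-invariant homogeneous polynomial of degree $k$. Then $f\circ y$ is a polynomial of degree $2k$, and
\[
|\nabla(f\circ y)|^2=4|x|^2|\nabla f|^2\circ y,\qquad
\Delta(f\circ y)=4|x|^2\Big(\Delta f+\sum_\alpha m_\alpha\frac{\alpha(\nabla f)}{\alpha}\Big)\circ y.
\]
\end{lem}

\begin{proof}
On the regular set, $\scal{\nabla y_i,\nabla y_j}=4|x|^2\delta_{ij}$, because $\pi$ is a Riemannian submersion there. By \eqref{E:focal}, each root contributes two principal curvatures $\cot t$ and $-\tan t$ of multiplicity $m_\alpha$, where $\alpha(\bar\gamma(t))=0$. Their sum $2\cot2t$ is minus the derivative of $\log|\alpha(\bar\gamma)|$ at $0$. The other principal curvatures vanish. So the mean curvature vector of a regular leaf in the sphere is $-\sum m_\alpha\nabla\log\alpha(y)$. It follows that
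\[
\Delta\scal{y,u}=4|x|^2\sum_\alpha m_\alpha\frac{\alpha(u)}{\alpha(y)},
\]
and the chain rule gives both formulas on the regular set.

The function $f\circ y$ is locally Lipschitz, and the singular set is semialgebraic of codimension at least $2$. So the second formula holds weakly on $\RR^{2m}$. The expression in parentheses is an invariant polynomial of degree $k-2$. By induction and elliptic regularity, $f\circ y$ is smooth. Being homogeneous, it is a polynomial.
\end{proof}

For a $W$-invariant subspace $U\subset\RR^{n+1}$, let $y_U$ be the component of $y$ in $U$ and put
\[
d_U=\dim U+\sum_{\alpha\in U}m_\alpha.
\]
Every root lies in $U$ or in $U^\perp$, so $d_U+d_{U^\perp}=m+1$.

\begin{lem}\label{L:small}
If $2\leq d_U\leq(m+1)/2$, then $|y_U|=|\pi_C|$ for a Clifford system $C$ of rank $d_U$. Moreover, there is an irreducible invariant subspace $U$ with $d_U\geq m-\rho(m)$.
\end{lem}

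\begin{proof}
By Lemma \ref{L:poly}, the quartic $F=|x|^4-2|y_U|^2$ satisfies
\[
|\nabla F|^2=16|x|^6,\qquad\Delta F=8(m+1-2d_U)|x|^2.
\]
These are M\"unzner's equations for an isoparametric family of type $B_2$ with multiplicities $d_U-1$ and $m-d_U$. By Section \ref{ss:polar}, $F=\pm(|x|^4-2|\pi_C|^2)$, where $C$ has rank $d_U$ or $m+1-d_U$ according to the sign. The second value is too large by \eqref{E:rho}.

Thus every invariant subspace has $d_U\leq\rho(m)+1$ or $d_U\geq m-\rho(m)$. If all irreducible summands were of the first kind, some sum of them would have $\rho(m)+1<d_U\leq2\rho(m)+2$. This contradicts \eqref{E:rho}.
\end{proof}

From now on $U$ denotes this large irreducible subspace. It satisfies
\begin{equation}\label{E:large}
d_U\geq256,\qquad d_U\geq0.9\,m.
\end{equation}

\begin{prop}\label{P:composed}
If $\dim U=1$, then $\fol=\fol_0\circ\fol_C$ with $\fol_0$ polar.
\end{prop}

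\begin{proof}
Put $T=U^\perp$. Since $d_T\geq n\geq2$, we have $|y_T|=|\pi_C|$ for a Clifford system $C$ of rank $d_T\leq m/10$. Let $f$ be an invariant homogeneous polynomial of degree $k$ on $T$. Then $|f\circ y_T|$ is bounded by a multiple of $|\pi_C|^k$. So the polynomial $f\circ y_T$ vanishes to order $k$ at the real zeros of $\pi_C$, and by Lemma \ref{L:prime} at the complex zeros too. For a complete intersection the symbolic and ordinary powers of $I$ agree, so $f\circ y_T\in I^k$. Its degree is $2k$, hence it is a polynomial in $\pi_C$. Invariant polynomials separate the points of a chamber, so $y_T$ is a function of $\pi_C$.

We now identify this function. The group $W$ acts on the line $U$ by a reflection, so on the unit sphere $y_T$ determines $y$. In particular $M_+=\{y_T=0\}$ is a leaf. Fix $x\in M_+$. Under $u\mapsto P_ux$, the slice at $x$ becomes a polar foliation $\fol_0$ of $\RR^{d_T}$. Let $\pi_0$ be its projection to the chamber in $T$. For $|u|=1$ and $0\leq t\leq\pi/4$, along the horizontal geodesic $\cos t\,x+\sin t\,P_ux$ we have
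\[
\pi_C=\sin(2t)\,u,\qquad y_T=\sin(2t)\,\pi_0(u).
\]
These points attain all values of $\pi_C$ on the sphere. Hence $y_T=\pi_0\circ\pi_C$ everywhere.
\end{proof}

\section{Excluding large irreducible slices}\label{s:slices}

To prove Theorem \ref{T:classification} it remains to show that $\dim U=1$. The shape operators of a leaf form a linear family of constant rank. We turn this into a relation in the $K$-theory of a projective space, in the tradition of \cite{ALP}. We then show that a large irreducible slice violates the relation.

\subsection{Bundles over projective spaces}
Let $\xi$ be the tautological line bundle on $\RR\PP^k$, and put $j=\lfloor k/2\rfloor$. We use complex $K$-theory and complexify real bundles. The reduced group is cyclic of order $2^j$, generated by $\xi-1$ \cite{Ada}. Write
\[
[E]=\rk E+a(E)(\xi-1),\qquad\chi(E)=\rk E-2a(E)\in\ZZ/2^{j+1}.
\]
Then $\chi$ is a ring homomorphism with $\chi(\xi)=-1$ and $\chi(E^*)=\chi(E)$.

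For $s\leq j$, call $E$ \emph{$s$-split} if $a(E)\equiv b\pmod{2^s}$ for some $0\leq b\leq\rk E$. Equivalently, over $\RR\PP^{2s}$ it has the class of a sum of line bundles. This property passes to sums, tensor products, and exterior and symmetric powers.

\begin{lem}\label{L:K}
\begin{enumerate}
\item If $E\otimes\xi\cong E$, then $\chi(E)\equiv0\pmod{2^j}$, so $E$ is $(j-1)$-split.
\item A complex bundle of rank $r\leq j$ is $(j-r)$-split.
\item Let $E$ be a real bundle of rank $r$ on $\RR\PP^{2r-1}$. Let $2^s$ be the least power of $2$ with $2^s\geq2r$, and assume $s\leq j$. Then $E$ is $s$-split.
\end{enumerate}
\end{lem}

\begin{proof}
1) We have $\chi(E)=-\chi(E)$.

2) We use Atiyah's operations $\gamma^i$ \cite{Ati}. Represent $a(E)$ by an integer $a>r$. Then
\[
0=\gamma^{r+1}(E-r)=\binom a{r+1}(-2)^r(\xi-1),
\]
so $2^{j-r}$ divides $\binom a{r+1}$. The identity
\[
\frac1{(r+1)\binom a{r+1}}=\sum_{b=0}^r(-1)^{r-b}\binom rb\frac1{a-b}
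\]
shows that $2^{j-r}$ divides one of the numbers $a-b$.

3) Stably $E$ is a real multiple of $\xi$. So $w(E)=(1+\theta)^a$, where $\theta=w_1(\xi)$ and $a\in[0,2^s)$ represents $a(E)$ modulo $2^s$. Suppose $a>r$. Add up the terms of the binary expansion of $a$, largest first, and let $i$ be the first partial sum exceeding $r$. Then $r<i<2r$ and $\binom ai$ is odd. So $w_i(E)\neq0$, which is impossible.
\end{proof}

\subsection{Bundles of slices}
Let $\fp$ be a Euclidean space of dimension $p$ with an irreducible polar foliation. A \emph{$\fp$-bundle} is a vector bundle whose structure group is reduced to the group $G$ of foliated linear isometries of $\fp$. In this subsection the base is $\RR\PP^{p-1}$, so $j=\lfloor(p-1)/2\rfloor$.

\begin{lem}\label{L:relation}
Suppose that the slice of a leaf $L$ is $\fp\times\RR^e$, with $\RR^e$ foliated by points. Then there is a $\fp$-bundle $\cP$ with $a(\cP)\equiv p-m\pmod{2^{j-1}}$.
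\end{lem}

\begin{proof}
Let $L^*$ be the leaf over the antipodal point of $Y$. Both leaves have codimension $d=p+e$. Every horizontal geodesic from one of them reaches the other, perpendicularly, at time $\pi/2$. So $(x,v)\mapsto(v,x)$ identifies their unit normal bundles.

Fix $x\in L^*$. Its unit normal vectors $v$ are points of $L$. On the unit normal bundle of $L^*$, the differential of $(x,v)\mapsto v$ has kernel $\ker S_v$. This map is also the projection of the unit normal bundle of $L$. Therefore
\[
\nu_vL=\ker S_v\oplus\RR x.
\]
The spaces $\nu_vL=\nu_{-v}L$ form a bundle over $\PP(\nu_x)$, which we restrict to $\RR\PP^{p-1}$. The slices at $v$ and $-v$ agree, so this bundle is the sum of a $\fp$-bundle $\cP$ and a bundle of rank $e$. The differential $dy_v$ is odd in $v$, and maps the second summand isomorphically to a fixed vector space. So that summand is $e\xi$.

The images of the $S_v$ thus form a bundle $R$ with
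\[
[R]=(2m-1-d)-(\cP+e\xi-1),\qquad\chi(R)=2m-p-\chi(\cP).
\]
Since $S_v$ is symmetric and odd in $v$, it defines an isomorphism $R\otimes\xi\cong R$. Now apply Lemma \ref{L:K}(1).
\end{proof}

\begin{lem}\label{L:split}
Let $\fp$ have rank at least $2$, dimension $p\geq150$, and Weyl group different from $E_8$. Let $2^s$ be the least power of $2$ with $2^s\geq2p$, and let $\cP$ be a $\fp$-bundle. If the rank is $2$, then $\cP$ is $s$-split. In general, $\cP$ becomes $s$-split after adding at most one line bundle.
\end{lem}

\begin{proof}
We have $s\leq j-p/3$. So by Lemma \ref{L:K}, bundles of rank at most $p/3$ and bundles with $E\otimes\xi\cong E$ are $s$-split. Also $H^3(\,\cdot\,;\ZZ)$ vanishes for $\RR\PP^{p-1}$ and $\sphere^{p-1}$, so complex projective bundles over these spaces come from vector bundles.

\emph{Rank at least $3$.} Here $\fp$ is the isotropy representation of a classical symmetric space, with connected isotropy group $K$. Since $K$ is maximal among connected groups with these orbits \cite{Dad}, it is the identity component of $G$. Let $T$ denote a representation of the form $E\otimes E'$, $S^2E$ or $\Lambda^2E$, where $E$ and $E'$ are standard complex representations of classical groups, or their duals. By Cartan's list, $\fp_\CC$ is one of the following:
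\begin{itemize}
\item $T$, for the real and quaternionic Grassmannians, $\mathrm{SO}(k)$ and $\mathrm{Sp}(k)$;
\item the traceless part of $T$, for $\mathrm{SU}(k)$, $\mathrm{SU}(k)/\mathrm{SO}(k)$ and $\mathrm{SU}(2k)/\mathrm{Sp}(k)$;
\item $T\oplus T^*$, for the Hermitian spaces.
\end{itemize}
In all cases $\dim E,\dim E'\leq p/3$.

The automorphisms of $K$ which preserve $\fp$ are generated by linear changes of $E$ and $E'$, duality, and the exchange of the two factors. By Schur's lemma, an element of $G$ differs from the corresponding standard map by scalars on the irreducible summands. In the second case we can therefore add a line bundle to $\cP_\CC$ and obtain a bundle with fiber $T$. In the third case, either the monodromy exchanges $T$ and $T^*$, so that $\cP\otimes\xi\cong\cP$ and we are done, or we can treat the two summands separately.

We are left with a bundle $\mathcal T$ with fiber $T$, whose structure group preserves the decomposable tensors. Suppose that the monodromy does not exchange two tensor factors. Then, up to a line bundle, $\mathcal T$ is $E\otimes E'$, $S^2E$ or $\Lambda^2E$ for vector bundles $E,E'$ of rank at most $p/3$. So it is $s$-split.

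If the factors are exchanged, then $E$ is a bundle of some rank $r$ on $\sphere^{p-1}$. Let $q:\sphere^{p-1}\to\RR\PP^{p-1}$ be the covering. For some line bundle $\ell$ we have
\[
\Lambda^2(q_*E)=q_*(\Lambda^2E)\oplus(\mathcal T\otimes\ell).
\]
Direct images satisfy Lemma \ref{L:K}(1), so over $\RR\PP^{2s}$ they are multiples of $1+\xi$. There we get $[\mathcal T\otimes\ell]=\binom r2+\binom{r+1}2\xi$, and again $\mathcal T$ is $s$-split.

\emph{Rank $2$.} Here $\fp$ is an FKM foliation, for a Clifford system of rank $k$ with $2\leq k\leq2\log_2p+1$. The two singular leaves have different dimensions, so $G$ preserves $M_+$. By Lemma \ref{L:prime}, the span of the Clifford system is the space of quadratic forms vanishing on $M_+$. These spans therefore form a real bundle $\cC\subset\operatorname{End}(\cP)$ of rank $k$.

Let $k=2$. Plane bundles are classified by $w_1$ and the twisted Euler class, so $\cC$ is trivial, $1+\xi$ or $2\xi$. If it contains $\xi$, Clifford multiplication gives $\cP\otimes\xi\cong\cP$. If it is trivial, then $\cP\cong2E_+(P_1)$. The bundle $E_+(P_1)$ is $(s-1)$-split by Lemma \ref{L:K}(3), so $\cP$ is $s$-split.

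Let $k\geq3$. The complex Clifford algebra of $\cC$, or its even part if $k$ is odd, has the form $\operatorname{End}(\Sigma)$ for a bundle $\Sigma$ of rank $\delta=2^{\lfloor k/2\rfloor}$. Then $\cP_\CC=\Sigma\otimes E$ for some $E$. As a vector bundle, $\operatorname{End}(\Sigma)$ is $\Lambda^*\cC$ or $\Lambda^{\mathrm{even}}\cC$. Since $\cC$ is $(j-k)$-split, we obtain
\[
\chi(\Sigma)^2\equiv0\ \text{ or }\ \delta^2\pmod{2^{j-k+1}}.
\]
As $j-k+1\geq2s+2$, it follows that $\chi(\Sigma)\equiv0$ or $\pm\delta$ modulo $2^{s+1}$. So $\Sigma$ is $s$-split.

If $k\geq4$, then $\rk E\leq p/4$ and we are done. If $k=3$, consider the volume element $P_1P_2P_3$. When $\cC$ is not orientable, it gives $\cP\otimes\xi\cong\cP$. When $\cC$ is orientable, it is a complex structure on $\cP$ which commutes with $\cC$. It then splits $E$ into two bundles of rank $p/4$.
\end{proof}

\begin{prop}\label{P:almost}
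If $\dim U\geq2$, then $\dim U=2$ and $d_U=m$.
\end{prop}

\begin{proof}
Suppose that some slice is $\fp\times\RR^e$, with $\fp$ as in Lemma \ref{L:split} and $p\geq0.6\,d_U$. By \eqref{E:large} we have $m+1<2p\leq2^s$. By Lemmas \ref{L:relation} and \ref{L:split}, $2^s$ divides $b+m-p$ for some $b$ with $-1\leq b\leq p+1$, where $b\geq0$ in rank $2$. This number is at most $m+1$, so it cannot be positive. Hence
\begin{equation}\label{E:bound}
m\leq p+1,\qquad\text{and }\ m\leq p\ \text{ if $\fp$ has rank }2.
\end{equation}
Every proper subdiagram of the Coxeter diagram of $W$ occurs as the diagram of a slice. So does the diagram of $U$ when $U^\perp\neq0$.

Let $\dim U=2$. Then $U^\perp\neq0$ and $d_U\leq m$. We can take $p=d_U$, and \eqref{E:bound} gives $d_U=m$.

Let $r=\dim U\geq3$. The slices of rank $2$ exclude the types $H_3$ and $H_4$. They also show that roots joined by a simple edge have multiplicity $\mu\leq8$. For $F_4$ this gives $d_U\leq196$. The diagrams $E_6,E_7,E_8$ properly contain $D_5$, so $\mu\leq2$ by the list of symmetric spaces, and $d_U\leq248$. By \eqref{E:large}, the type of $U$ is therefore $A_r$, $B_r$ or $D_r$.

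Let $\fp$ be the slice of type $A_{r-1}$, $B_{r-1}$ or $D_{r-1}$, respectively. Write $\mu'$ for the multiplicity of the roots $e_i$ of $B_r$, with $\mu'=0$ for $D_r$. Then
\[
\begin{array}{lll}
A_r:&d_U=r\big(1+\tfrac\mu2(r+1)\big),&p=\tfrac{r-1}rd_U-\tfrac\mu2(r-1),\\[3pt]
B_r,\,D_r:&d_U=r\big(1+\mu'+\mu(r-1)\big),&p=\tfrac{r-1}rd_U-\mu(r-1).
\end{array}
\]
For $r=3,4$, the bounds $\mu\leq8$ and $d_U\geq256$ give $p\geq0.6\,d_U$. For $r\geq5$ the same follows from $p\geq\frac{r-2}rd_U$. In particular $p\geq150$, so \eqref{E:bound} applies. But $m-p\geq d_U-1-p\geq r\geq3$, a contradiction.
\end{proof}

\subsection{The last case}

\begin{prop}\label{P:last}
The case $\dim U=2$, $d_U=m$ does not occur.
\end{prop}

\begin{proof}
In this case $U^\perp$ is a line on which $W$ acts trivially. By Lemma \ref{L:poly}, $y_{U^\perp}=|v|^2-|w|^2$ for a splitting $\RR^{2m}=V_1\oplus V_2$ with $\dim V_i=m$. The unit spheres $\sphere(V_1)$ and $\sphere(V_2)$ are leaves.

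Their slices are FKM foliations. Write $m=2l$, and let $k\leq\rho(l)+1$ be the common rank of their Clifford systems. The slice at $v\in\sphere(V_1)$ determines the span $\cC_v$ of a Clifford system on $V_2$. These spans form a bundle $\cC$ over $\PP(V_1)$. Likewise each $w\in\sphere(V_2)$ determines a span $\cC'_w$ on $V_1$.

After rescaling, the two singular leaves with $|v|=|w|$ lie in $\sphere(V_1)\times\sphere(V_2)$. The slices at $v$ and $-v$ agree, so these leaves descend to submanifolds $Z_\pm\subset\PP(V_1)\times\sphere(V_2)$. Each $Z_\pm$ fibers over both factors, and the fibers are given by the leaves $M_\pm$ of the slices. So the normal bundle of $Z_\pm$ can be computed in either factor.

Fix $w$ and a unit element $P'\in\cC'_w$. Then $\PP(E_+(P'))\times\{w\}$ lies in $Z_-$. By \eqref{E:Mminus} in the first factor, the normal bundle $\nu$ of $Z_-$ has class $l\xi-(k-1)$ on this set. Its rank is $l-k+1$, so it has a unit section over a projective subspace $B=\RR\PP^{l-k}$.

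Following this section for time $\pi/4$ deforms $B$, inside $\PP(V_1)\times\{w\}$, into $Z_+$. On $Z_+\cap(\PP(V_1)\times\{w\})$, the normal bundle of $Z_+$ is $\cC$ when computed in the second factor. It is the trivial bundle $\cC'_w$ when computed in the first. Hence $\cC|_B$ is trivial.

For $[v]\in B$ let $P(v)\in\cC_v$ be the unit element with $P(v)w=w$. Let $E_\pm\subset B\times V_2$ be its eigenbundles. By \eqref{E:Mminus} in the second factor,
\[
[E_-]=\nu+\cC-1=l\xi,\qquad[E_+]-[E_-]=2l(1-\xi).
\]
Since $\cC|_B$ is trivial, $P$ is a map $B\to\sphere^{k-1}$. Over the preimage of the complement of a point there is a unit section of $\cC$ perpendicular to $P$, and it maps $E_+$ isomorphically to $E_-$. Two such open sets cover $B$, so
\[
0=([E_+]-[E_-])^2=8l^2(1-\xi).
\]
Thus $2^{\lfloor(l-k)/2\rfloor}\leq8l^2$. This is false, since $l\geq129$ and $k\leq2\log_2l+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:classification}]
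By Theorem \ref{T:curvature}, the leaf space has curvature $1$ or $4$. In the first case $\fol$ is polar. In the second case $\dim U=1$ by Propositions \ref{P:almost} and \ref{P:last}, and Proposition \ref{P:composed} applies.
\end{proof}

\begin{thebibliography}{MR2}

\bibitem[Abr]{Abr} U. Abresch, \emph{Isoparametric hypersurfaces with four or six distinct principal curvatures}, Math. Ann. 264 (1983).

\bibitem[Ada]{Ada} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962).

\bibitem[ALP]{ALP} J. F. Adams, P. Lax and R. Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem[Agu]{Agu} R. Aguilar, \emph{Symplectic reduction and the homogeneous complex Monge--Amp\`ere equation}, Ann. Global Anal. Geom. 19 (2001).

\bibitem[Ati]{Ati} M. Atiyah, \emph{Immersions and embeddings of manifolds}, Topology 1 (1962).

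\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BS]{BS} R. Bott and H. Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958).

\bibitem[BL]{BL} D. Burns and K. K. Leung, \emph{The complex Monge--Amp\`ere equation, Zoll metrics and algebraization}, Math. Ann. 371 (2018); arXiv:1510.03371.

\bibitem[CCJ]{CCJ} T. Cecil, Q.-S. Chi and G. Jensen, \emph{Isoparametric hypersurfaces with four principal curvatures}, Ann. of Math. 166 (2007).

\bibitem[Dad]{Dad} J. Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. 288 (1985).

\bibitem[Dit]{Dit} J. Dittmer, \emph{The Berger conjecture for three dimensional manifolds}, arXiv:2610.41006.

\bibitem[FKM]{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. 177 (1981).

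\bibitem[GL]{GL} C. Gorodski and A. Lytchak, \emph{Isometric actions on spheres with an orbifold quotient}, Math. Ann. 365 (2016); arXiv:1407.5863.

\bibitem[GR]{GR} C. Gorodski and M. Radeschi, \emph{On homogeneous composed Clifford foliations}, M\"unster J. Math. 9 (2016).

\bibitem[GG]{GG} D. Gromoll and K. Grove, \emph{On metrics on $S^2$ all of whose geodesics are closed}, Invent. Math. 65 (1981).

\bibitem[HK]{HK} B. Hall and W. Kirwin, \emph{Adapted complex structures and the geodesic flow}, Math. Ann. 350 (2011).

\bibitem[Imm]{Imm} S. Immervoll, \emph{On the classification of isoparametric hypersurfaces with four distinct principal curvatures in spheres}, Ann. of Math. 168 (2008).

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[LS]{LS} L. Lempert and R. Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991).

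\bibitem[Lyt]{Lyt} A. Lytchak, \emph{Geometric resolution of singular Riemannian foliations}, Geom. Dedicata 149 (2010).

\bibitem[LR]{LR} A. Lytchak and M. Radeschi, \emph{Algebraic nature of singular Riemannian foliations in spheres}, J. Reine Angew. Math. 744 (2018).

\bibitem[LT]{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010).

\bibitem[LW]{LW} A. Lytchak and B. Wilking, \emph{Riemannian foliations of spheres}, Geom. Topol. 20 (2016).

\bibitem[MR1]{MR1} R. Mendes and M. Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[MR2]{MR2} R. Mendes and M. Radeschi, \emph{Singular Riemannian foliations and their quadratic basic polynomials}, Transform. Groups 25 (2020).

\bibitem[M\"un]{Mun} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren I, II}, Math. Ann. 251 (1980) and 256 (1981).

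\bibitem[Rad]{Rad} M. Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. 24 (2014); arXiv:1401.2546.

\bibitem[RW]{RW} M. Radeschi and B. Wilking, \emph{On the Berger conjecture for manifolds all of whose geodesics are closed}, Invent. Math. 210 (2017).

\bibitem[Sol]{Sol} B. Solomon, \emph{Quartic isoparametric hypersurfaces and quadratic forms}, Math. Ann. 293 (1992).

\bibitem[Sto]{Sto} S. Stolz, \emph{Multiplicities of Dupin hypersurfaces}, Invent. Math. 138 (1999).

\bibitem[Tho]{Tho} G. Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. 133 (1991).

\bibitem[Wie]{Wie} S. Wiesendorf, \emph{Taut submanifolds and foliations}, J. Differential Geom. 96 (2014); arXiv:1112.5965.

\end{thebibliography}

\end{document}
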